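% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=15pt
\parskip=4pt

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\L{\Lambda}
\def\G{\Gamma}
\def\state#1{\medskip{\bf #1}\ }
\def\proof{\smallskip{\it Proof.}\ }

\topglue 1truein
\centerline{\bf ENTIRE EXTENSION FROM FAMILIES}
\centerline{\bf OF LINES AND HYPERPLANES}
\bigskip\bigskip

{\narrower\narrower
{\bf Abstract.}
A function that is entire on each tangent line to a non-straight
$C^1$ plane curve is the restriction of an entire function of two
variables. The curve need not be closed or convex, and the function
need not be continuous or locally bounded. This answers a question of
Tumanov. More generally, a family of hyperplanes in $\C^n$, no three
of them in a pencil, has this extension property if and only if it is
locally finite or has positive outer logarithmic capacity.

}
\bigskip\bigskip

Call a function {\it entire} on a real affine subspace of $\R^n$ if
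its restriction to the subspace extends holomorphically to the whole
complexified subspace. Our first result is

\state{Theorem 1.}
{\sl Let $\L\subset\R^2$ be a connected regular curve of class $C^1$
that does not lie in a line. Let $f$ be a complex function on the
union of the tangent lines to $\L$, entire on each of them. Then $f$
is the restriction of an entire function on $\C^2$.}
\medskip

Tumanov [Tu] proved this for closed convex $C^2$ curves of positive
curvature, assuming in addition that the extensions depend
continuously on the line, or at least are locally bounded. He removed
the additional assumption for real-analytic curves and left open
whether it can be removed for smooth ones. Theorem~1 shows that it
can, and that an arbitrarily short non-straight $C^1$ arc is enough.
In [Tu] the function is given only outside $\L$. This makes no
difference: a point of a closed convex $C^1$ curve lies on just one
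tangent line, and the extension along that line defines $f$ there.

In fact the curve matters only through the size of its set of tangent
lines. For a finite Borel measure $\mu$ on a Euclidean space, define
its potential and energy by
$$
U^\mu(t)=\int\log^+{1\over|s-t|}\,d\mu(s),\qquad
I(\mu)=\int U^\mu\,d\mu .
$$
A set is {\it polar} if it lies in a Borel set that carries no
probability measure of finite energy. These are the sets of outer
logarithmic capacity zero; in $\C$ they are the usual polar sets.
Polarity is preserved by countable unions and by locally bi-Lipschitz
embeddings, so it makes sense on manifolds. Polar sets have Hausdorff
dimension zero, but some sets of dimension zero are not polar.

We regard complex affine hyperplanes in $\C^n$ as points of the dual
projective space. A line in that space is a {\it pencil}; its members
share an affine subspace of codimension two or are parallel. A set $E$
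of hyperplanes is {\it locally finite} if each compact set in $\C^n$
meets only finitely many of them. We say that $E$ has the
{\it extension property} if every function on the union of these
hyperplanes that is holomorphic on each of them is the restriction of
an entire function on $\C^n$.

\state{Theorem 2.}
{\sl Let $E$ be any set of complex affine hyperplanes in $\C^n$,
$n\ge2$.

\item{\rm(a)} If $E$ cannot be covered by a polar set and countably
many pencils, then $E$ has the extension property.

\item{\rm(b)} If $E$ is polar and not locally finite, then $E$ does
not have the extension property.

\item{\rm(c)} If no three members of $E$ belong to one pencil, then
$E$ has the extension property if and only if it is non-polar or
locally finite.

}
\medskip

No measurability is assumed of $E$ or of the function. We do not
classify the non-polar families that are covered by a polar set and
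countably many pencils. They can behave either way: the lines parallel
to one axis in $\C^2$ lack the extension property, while the lines
parallel to either axis have it by Hartogs' theorem. At the end of the
paper we find exactly which sets of tangent lines to a convex curve
suffice in Theorem~1, and we treat convex hypersurfaces in $\R^n$.

The problem comes from the exponential Radon transform. The circle was
treated by Aguilar, Ehrenpreis and Kuchment [AEK] and by \"Oktem
[\"O]; according to [Tu], Ehrenpreis could also handle algebraic
curves. For the circle, pairs of tangent lines serve as holomorphic
coordinates, and the problem falls under the cross theorems with
singularities [\"O, JP]. Non-polarity is the familiar hypothesis in
that theory; see Terada [Te], Siciak [S], and [JP]. Such coordinates
are not available for a general curve. Chirka [C] studied separate
analyticity along transversal foliations, and Bergh and Sigurdsson
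[BS] studied extension from lines through one point under a capacity
hypothesis and compatibility conditions at that point.

The proof in [Tu] uses CR functions, which is where continuity enters.
We use Newton interpolation instead. Interpolation from lines is not
new in itself: see Chung and Yao [CY] for hyperplanes in general
position, and Irigoyen [I] for the recovery, by divided differences,
of a function already known to be holomorphic from lines through the
origin. Lemma~4 below adapts the multiple interpolation series used by
Bernstein and Siciak for cross theorems, and part (b) builds on the
classical use of Fekete polynomials to make counterexamples over polar
sets. Our main point is that the divided differences are entire, so it
is enough to bound them on a thin set with a large polynomial hull. A
random translate of such a set stays away, on average, from the zeros
of their denominators.

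\bigskip
\centerline{*\quad*\quad*}
\medskip

Put $m=n-1$ and write $z=(x,y)\in\C^m\times\C$. For
$t=(a_t,b_t)\in\C^m\times\C$ let
$$
\phi_t(x)=a_t\cdot x+b_t,\qquad H_t=\{y=\phi_t(x)\}.
$$
The parameter $t$ is an affine chart of the dual projective space, and
in this chart the pencils are the complex lines. If $f$ is holomorphic
on $H_t$, then $f_t(x)=f(x,\phi_t(x))$ is entire.

Given distinct $t_1,\dots,t_N$, abbreviate $\phi_j=\phi_{t_j}$ and
$f_j=f_{t_j}$. The divided differences and the Newton interpolant in
the variable $y$ are
$$
D_p(x)=\sum_{j=1}^p{f_j(x)\over
\prod_{i\le p,\,i\ne j}(\phi_j(x)-\phi_i(x))},\qquad
Q_N(x,y)=\sum_{p=1}^N D_p(x)\prod_{i<p}(y-\phi_i(x)).
\eqno(1)
$$

\state{Lemma 3.}
{\sl Suppose no three of the $t_j$ lie on a complex line, and let $f$
be a function on $\bigcup H_{t_j}$ that is holomorphic on each
$H_{t_j}$. Then $D_p$ and $Q_N$ are entire, and $Q_N=f$ on
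$\bigcup H_{t_j}$.}

\proof
Each set $Z_{ij}=\{\phi_i=\phi_j\}\subset\C^m$, $i\ne j$, is empty or
a hyperplane, and $D_p$ is holomorphic off these sets. Let $x_0$ lie
on only one of the distinct hyperplanes so obtained, say $Z$. If
$Z_{ij}=Z_{ik}=Z$ with $j\ne k$, then $\phi_j-\phi_i$ and
$\phi_k-\phi_i$ are proportional, so $t_i,t_j,t_k$ are collinear.
Hence the pairs $\{i,j\}$ with $Z_{ij}=Z$ are disjoint. The two terms
of $D_p$ that belong to such a pair add up to
$$
{g_i-g_j\over\phi_i-\phi_j},\qquad
g_\nu={f_\nu\over\prod_{k\le p,\,k\ne i,j}(\phi_\nu-\phi_k)}
\quad(\nu=i,j).
$$
Here $g_i$ and $g_j$ are holomorphic near $x_0$. They agree on $Z$,
because $f_i=f_j$ there. So the sum is holomorphic near $x_0$, and so
are all the unpaired terms. Thus $D_p$ is holomorphic off an analytic
set of codimension at least two, and therefore entire.

Newton's formula gives $Q_N(x,\phi_j(x))=f_j(x)$ when the numbers
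$\phi_i(x)$ are distinct, hence for all $x$. The lemma follows.
\medskip

We next construct the thin set on which the $D_p$ will be estimated.

\state{Lemma 4.}
{\sl There is a compact set $\G\subset\C^m$ such that

\item{\rm(i)} for $0<\delta\le1$, the set $\G$ can be covered by
$O(\delta^{-3/2})$ balls of radius $\delta$;

\item{\rm(ii)} $\max_{|x|\le2}|g(x)|\le\max_\G|g|$ for every entire
function $g$.

}

\proof
Put $q=4^m$, $B=4q^2$, $R=(6B)^m$, and
$$
S=\Bigl\{\sum_{j\ge0}\epsilon_jq^{-j-1}:\epsilon_j\in\{0,1\}\Bigr\},
\qquad
\G=\bigcup_{i=1}^m S^{i-1}\times\{|\xi|=R+1\}\times S^{m-i}.
$$
The set $S\subset[0,1]$ is covered by $2^j$ intervals of length
$q^{-j}$, hence by $O(\delta^{-1/(2m)})$ intervals of length $\delta$.
This gives (i).

For an integer $k=\sum\epsilon_j2^j\ge0$ let
$s_k=\sum\epsilon_jq^{-j-1}\in S$; this is the van der Corput
ordering. If $2^\nu$ is the highest power of 2 dividing $i-j\ne0$,
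then $|s_i-s_j|\ge q^{-\nu-1}/2$. The exponent of 2 in $j!\,(k-j)!$ is
at most $k$, so
$$
\prod_{0\le i\le k,\,i\ne j}|s_j-s_i|\ge(2q^2)^{-k},
\qquad 0\le j\le k.
$$
Consequently the divided difference of a polynomial $h(\xi)$ at
$s_0,\dots,s_k$ has modulus at most
$(k+1)(2q^2)^k\max_S|h|\le B^k\max_S|h|$. With
$\omega_k(\xi)=\prod_{i<k}(\xi-s_i)$, the same divided difference
equals
$$
{1\over2\pi i}\int_{|\xi|=R+1}{h(\xi)\,d\xi\over\omega_{k+1}(\xi)},
$$
so its modulus is also at most $2R^{-k}\max_{|\xi|=R+1}|h|$.

A polynomial $g$ on $\C^m$ has a finite Newton expansion
$$
g(x)=\sum_\alpha c_\alpha\,
\omega_{\alpha_1}(x_1)\cdots\omega_{\alpha_m}(x_m),
$$
where $c_\alpha$ is an iterated divided difference. Use the second
bound in a variable with $\alpha_i\ge|\alpha|/m$, and the first bound
in the other variables. We get
$$
|c_\alpha|\le2B^{|\alpha|}R^{-|\alpha|/m}\max_\G|g|
=2\cdot6^{-|\alpha|}\max_\G|g|.
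$$
Since $|\omega_k(\xi)|\le3^k$ for $|\xi|\le2$, it follows that
$|g(x)|\le2^{m+1}\max_\G|g|$ for $|x|\le2$. Applying this to the
powers of $g$ removes the constant. Taylor approximation then gives
(ii), and the lemma follows.
\medskip

Fix $\G$, and fix $L$ so that $\G+v\subset\{|x|\le L\}$ whenever
$|v|\le1$. Let $dv$ be Lebesgue measure on the unit ball of $\C^m$,
normalized to have mass one.

\state{Lemma 5.}
{\sl There is a constant $C_0\ge0$ such that every nonzero affine
function $\psi(x)=a\cdot x+b$ satisfies}
$$
\int_{|v|\le1}\log^+{1\over\min_{\G+v}|\psi|}\,dv
\le C_0+\log^+{1\over|a|+|b|}.
$$

\proof
Since $\log^+XY\le\log^+X+\log^+Y$, we may assume $|a|+|b|=1$. If
$|a|\le1/(2L+2)$, then $|\psi|\ge1/2$ on $\G+v$, and we are done.

Otherwise, cover $\G$ by $O(\delta^{-3/2})$ balls of radius $\delta$
with centers $x_j$. If $\min_{\G+v}|\psi|<\delta$, then
$|\psi(x_j+v)|<2\delta$ for some $j$. For each $j$ this confines $v$
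to the $2\delta/|a|$-neighborhood of a complex hyperplane, a set of
measure $O(\delta^2)$. Hence the set of $v$ with
$\min_{\G+v}|\psi|<\delta$ has measure $O(\delta^{1/2})$, uniformly in
$\psi$. Integration against $d\delta/\delta$ over $(0,1)$ finishes the
proof.
\medskip

Lemma 5 controls averages over pairs of nodes, whereas (1) calls for a
bound at each node and for each $p$. We obtain it by discarding half
of the nodes and ordering the rest.

\state{Lemma 6.}
{\sl Let $T$ be a set of $2N$ points. Let $\kappa\ge0$ be a symmetric
function on pairs of distinct points of $T$, with mean value at most
$\gamma$. Then there are distinct $t_1,\dots,t_N\in T$ such that}
$$
\sum_{i\le p,\,i\ne j}\kappa(t_i,t_j)\le2\gamma p,
\qquad 1\le j\le p\le N.
$$

\proof
Put $T_{2N}=T$. Given $T_p$, choose $t_p\in T_p$ maximizing
$\sum_{s\in T_p\setminus\{t\}}\kappa(s,t)$ over $t\in T_p$. Call the
maximum $u_p$, and put $T_{p-1}=T_p\setminus\{t_p\}$. Then
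$T_p=\{t_1,\dots,t_p\}$, and $u_{p-1}\le u_p$ because $\kappa\ge0$.

The sum of $\kappa$ over the unordered pairs in $T_p$ is
$W_p=u_1+\dots+u_p$. We have $2W_p\le pu_p$, so
$W_{p-1}\le(1-2/p)W_p$. Descending induction gives
$W_p\le\gamma p(p-1)/2$. For $p\le N$ we conclude that
$$
pu_p\le u_{p+1}+\dots+u_{2p}\le W_{2p}\le2\gamma p^2,
$$
which is the required bound.
\medskip

The nodes will be sampled from the measure provided by the next lemma.

\state{Lemma 7.}
{\sl Let $G\subset\C^n$ be a bounded Borel set that cannot be covered
by a polar set and countably many complex lines. Then $G$ carries a
probability measure of finite energy that vanishes on every complex
line.}

\proof
Let ${\cal N}$ be the set of complex lines $\Pi$ such that $G\cap\Pi$
is not polar. If ${\cal N}$ is countable, remove its members from $G$.
The remaining Borel set carries a probability measure of finite
energy. This measure vanishes on the lines of ${\cal N}$ by
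construction, and on all other lines by the definition of ${\cal N}$.

Now let ${\cal N}$ be uncountable. For $\Pi\in{\cal N}$, the set
$G\cap\Pi$ carries a probability measure with bounded potential.
Indeed, take a probability measure $\nu$ of finite energy on it, and a
compact $K\subset G\cap\Pi$ of positive measure on which $U^\nu$ is
bounded. If $t'\in K$ is nearest to a point $t$, then
$|s-t'|\le2|s-t|$ for $s\in K$. Hence
$U^{\nu|_K}(t)\le\log2+U^\nu(t')$, and we normalize $\nu|_K$.

Let $Y$ be the set of pairs $(\Pi,\nu)$, where $\Pi$ is a complex line
and $\nu$ is a probability measure on $\overline G$ with
$\nu(\Pi)=\nu(G)=1$ and $U^\nu\le C$ everywhere. Give the measures the
weak topology. The conditions $\nu(\Pi)=1$ and $U^\nu\le C$ are
closed, and $\nu\mapsto\nu(G)$ is a Borel function, so $Y$ is Borel.
For large $C$, the projection of $Y$ to the space of lines is
uncountable.

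We use two standard facts about a Borel set in a product of Polish
spaces. Its projection, if uncountable, contains a Cantor set, and it
has a universally measurable section over its projection
[K, Theorems 29.1 and 18.1]. They give a non-atomic probability measure
$\sigma$ on the projection of $Y$ and a $\sigma$-measurable map
$\Pi\mapsto\nu_\Pi$ with $(\Pi,\nu_\Pi)\in Y$. Put
$\mu=\int\nu_\Pi\,d\sigma(\Pi)$. Then $\mu(G)=1$ and $U^\mu\le C$.
Since $\nu_\Pi$ has no atoms, it vanishes on every line other than
$\Pi$. Since $\sigma$ has no atoms, $\mu$ vanishes on every line. The
lemma follows.
\medskip

{\it Proof of Theorem 2}(a).
Let $f$ be a function on the union of the members of $E$, holomorphic
on each of them. Every hyperplane is a graph over some coordinate
hyperplane. So, after permuting the coordinates, we can find $A\ge1$
such that
$$
E'=\{t:|t|\le A,\ H_t\in E\}
$$
cannot be covered by a polar set and countably many complex lines. For
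positive integers $r$ and $M$ put
$$
E_{r,M}=\{t\in E':|f_t(x)|\le M\hbox{ for }|x|\le Lr\},\qquad
G=\bigcap_r\bigcup_M\overline{E_{r,M}}.
$$
Then $G$ is a bounded Borel set containing $E'$. Let $\mu$ be the
measure on $G$ given by Lemma~7. Define
$$
k_r(s,t)=\log^+{1\over|a_s-a_t|+|b_s-b_t|/r},\qquad
e_r=\int\!\!\!\int k_r\,d\mu\,d\mu .
$$
We have $k_r\le\log r+\log^+(1/|s-t|)$ and
$k_r\le\log^+(1/|a_s-a_t|)$. The sets $\{t:a_t={\rm const}\}$ are
complex lines, so $a_s\ne a_t$ for $\mu\times\mu$-almost all pairs.
Dominated convergence, applied to $k_r/\log r$, gives
$e_r=o(\log r)$. Hence, as $r\to\infty$,
$$
\gamma_r:=4e_r+1+C_0=o(\log r),\qquad
\rho_r:={re^{-2\gamma_r}\over2+4A}=r^{1-o(1)}.
\eqno(2)
$$
We will show that for all large $r$ there is a holomorphic function
$F_r$ in the ball $|z|<\rho_r$ that agrees there with $f$ on every
$H_s$, $s\in E'$. Below, how large $r$ must be depends only on $n$,
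$A$ and $\mu$.

Fix a large $r$, and choose $M$ with
$\mu(\overline{E_{r,M}})\ge1/2$. Given $N$, sample $2N$ independent
points from the normalized restriction of $\mu$ to
$\overline{E_{r,M}}$. Almost surely they are distinct and no three lie
on a complex line. The expectation of the mean of $k_r$ over their
pairs is at most $4e_r$. Take a sample in general position whose mean
is at most $4e_r$, and move its points slightly into $E_{r,M}$. Since
$k_r$ is continuous off the diagonal, we obtain a set
$T\subset E_{r,M}$ of $2N$ points, no three on a complex line, with
$$
{1\over2N(2N-1)}\sum_{s,t\in T,\,s\ne t}k_r(s,t)\le4e_r+1.
\eqno(3)
$$
For distinct $s,t\in T$ put
$$
\psi_{st}(x)=r^{-1}(\phi_s-\phi_t)(rx)
=(a_s-a_t)\cdot x+(b_s-b_t)/r.
$$
By (3) and Lemma~5, there is $v$ with $|v|\le1$ such that the function
$$
\kappa(s,t)=\log^+{1\over\min_{\G+v}|\psi_{st}|}
$$
has mean value at most $\gamma_r$. Choose $t_1,\dots,t_N\in T$ by
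Lemma~6, and form the entire functions $D_p$ and $Q_N$ of Lemma~3.

On the set $r(\G+v)$ we have $|f_j|\le M$ and
$|\phi_i-\phi_j|\ge re^{-\kappa(t_i,t_j)}$. Therefore
$$
|D_p(x)|\le pMr^{1-p}e^{2\gamma_rp},\qquad 1\le p\le N,
\eqno(4)
$$
on that set. By Lemma~4(ii), applied to $x\mapsto D_p(r(x+v))$, the
bound (4) holds for all $|x|\le r$. Since $1\le\rho_r\le r$, for
$|z|\le\rho_r$ we have both (4) and
$$
|y-\phi_i(x)|\le(1+2A)\rho_r=re^{-2\gamma_r}/2 .
$$
Substitution in (1) gives
$$
|Q_N(z)|\le Me^{2\gamma_r}\sum_{p\ge1}p\,2^{1-p}=4Me^{2\gamma_r},
\qquad |z|\le\rho_r.
$$
The nodes and $v$ vary with $N$, but this bound does not. By Montel's
theorem, a subsequence of the $Q_N$ converges locally uniformly in
$|z|<\rho_r$ to a holomorphic function $F_r$.

Let $s\in E'$. We claim that $F_r=f$ on $H_s\cap\{|z|<\rho_r\}$. Call
a point $t\in T$ bad if $|a_t-a_s|<r^{-1/2}$. For two bad points
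$t,t'$ and large $r$,
$$
k_r(t,t')\ge\log{1\over2r^{-1/2}+2A/r}\ge{1\over3}\log r.
$$
If $N$ is large and at least $N/2$ points of $T$ are bad, then pairs
of bad points make up at least $1/20$ of all pairs. The mean in (3) is
then at least $(\log r)/60$, which contradicts (2) for large $r$.
Hence at least $N/2$ of the nodes $t_1,\dots,t_N$ are not bad.

For each such node $t$, the set $Z_t=\{\phi_t=\phi_s\}$ is a
hyperplane in $\C^m$ that meets the ball
$K=\{|x|\le2Ar^{1/2}\}$. Nodes with the same $Z_t$ lie on one complex
line through $s$, so there are at most two of them. On $Z_t$ we have
$Q_N(x,\phi_s(x))=f_t(x)=f_s(x)$. Thus
$$
g_N(x)=Q_N(x,\phi_s(x))-f_s(x)
$$
vanishes on at least $N/4$ distinct hyperplanes that meet $K$.

By (2), for large $r$ the ball $K$ lies in the convex domain
$\Omega=\{x:|(x,\phi_s(x))|<\rho_r\}$. Along our subsequence, $g_N$
converges locally uniformly in $\Omega$. If the limit were not
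identically zero, then $\log|g_N|$ would stay bounded in
$L^1_{\rm loc}(\Omega)$. By the Poincar\'e--Lelong formula, the
$(2m-2)$-dimensional volumes of the zero sets (the numbers of zeros,
if $m=1$) would stay bounded in a ball slightly larger than $K$. This
is impossible, since each of our $N/4$ hyperplanes contributes at
least a fixed positive amount. The claim follows.

All the hyperplanes $H_s$, $s\in E'$, meet the ball $|z|\le A$, and
there are infinitely many of them. So for large $r$ and $r'$ the
functions $F_r$ and $F_{r'}$ coincide in the smaller of their two
balls. Since $\rho_r\to\infty$, they define an entire function $F$
that equals $f$ on every $H_s$, $s\in E'$.

Finally, let $H$ be any other member of $E$. The holomorphic function
$F-f$ on $H$ vanishes on all the sets $H\cap H_s$, $s\in E'$. The
$H_s$ that have a given intersection with $H$, empty or not, belong to
one pencil. As $E'$ is not covered by countably many pencils, $F-f$
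vanishes on uncountably many hyperplanes of $H$. Hence $F=f$ on $H$,
and (a) is established.
\medskip

{\it Proof of Theorem 2}(b).
Write $\ell_c(z)=c_0+c_1z_1+\dots+c_nz_n$ for $c\in\C^{n+1}$.
Represent each member of $E$ as $\{\ell_c=0\}$, where the first
coordinate of $c$ of maximal modulus equals 1. The set $\tilde E$ of
these $c$ is a finite union of polar subsets of the charts
$\{c_j=1\}$. So it is a polar subset of the shell
$V=\{1/2<|c|<n\}$.

We need one fact from potential theory. If a bounded Borel set in
$\R^d$ carries no probability measure of finite energy, then for every
$W$ it has an open neighborhood in which every compactly supported
probability measure has energy greater than $W$. This is Choquet's
capacitability theorem for the Bessel capacity $C_{d/2,2}$, whose
energy kernel is comparable to $1+\log^+(1/|s-t|)$ on bounded sets;
see [AH, Sections 2.3 and 2.5]. Choose such neighborhoods
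$V_j\subset V$ of $\tilde E$ for $W=4^j$, $j\ge1$.

Every nonempty compact $K\subset V_j$ carries a finitely supported
probability measure $\nu$ with rational weights such that
$U^\nu\ge4^j$ on $K$. Otherwise we could choose
$c^{(1)},c^{(2)},\ldots\in K$ successively so that
$$
\sum_{i\le p}\log^+{1\over|c^{(i)}-c^{(p+1)}|}<4^jp,\qquad p\ge1.
$$
Truncating the kernel, we would find that any weak limit of the
measures $p^{-1}\sum_{i\le p}\delta_{c^{(i)}}$ has energy at most
$4^j$, contrary to the choice of $V_j$.

Exhaust $V_j$ by increasing compact sets $K_{jk}$, and let $\nu_{jk}$
be the corresponding measures. The measures
$\nu_k=\sum_{j\le k}2^{-j}\nu_{jk}$ have mass at most one, and
$U^{\nu_k}(c)\to\infty$ for every $c\in\tilde E$. Choose integers
$d_k\ge k$ so that $d_k\nu_k$ has integer weights, and put
$$
P_k=\prod_{c'}\ell_{c'}^{\,d_k\nu_k(\{c'\})}.
$$
If $c\in\tilde E$ and $\ell_c(z)=0$, then
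$|\ell_{c'}(z)|\le(1+|z|)|c-c'|$. Hence
$$
|P_k(z)|^{1/d_k}\le2n(1+|z|)\exp\bigl(-U^{\nu_k}(c)\bigr).
$$
On the other hand, the mean of $\log|\ell_{c'}|$ over the unit ball is
at least $-C$ for all $c'\in V$, with some $C\ge0$. So
$\max_{|z|\le1}|P_k|\ge e^{-Cd_k}$. The polynomials
$\tilde P_k=e^{(C+1)d_k}P_k$ therefore tend to zero locally uniformly
on each member of $E$, while $\max_{|z|\le1}|\tilde P_k|\ge e^k$.

Suppose $E$ has the extension property. For each summable sequence
$\xi=(\xi_k)$, the function $\sum\xi_k\tilde P_k$ is holomorphic on
each member of $E$, so it has an entire extension $F_\xi$. This
extension is unique because $E$ is not locally finite. For $z$ on a
member of $E$, the value $F_\xi(z)$ is a continuous linear functional
of $\xi\in\ell^1$. Hence the linear map $\xi\mapsto F_\xi$ from
$\ell^1$ to the Fr\'echet space of entire functions has closed graph,
and is continuous. But it sends the unit vectors to the unbounded
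sequence $\tilde P_k$. This contradiction proves (b).
\medskip

{\it Proof of Theorem 2}(c).
Countably many pencils contain only countably many members of $E$, and
countable sets are polar. So (a) applies when $E$ is not polar. In
view of (b), only the locally finite case remains. Any finitely many
members of $E$ are graphs $H_t$ in suitable linear coordinates. By
Lemma~3, the given function is then locally the restriction of a
holomorphic function to the analytic set $\bigcup_{H\in E}H$. Cartan's
Theorem~B provides an entire extension, which completes the proof of
Theorem~2.
\medskip

To return to the real setting, note that the complexifications of two
real hyperplanes meet in the complexification of their real
intersection. Thus, if a function is entire on each member of a family
of real hyperplanes, its extensions agree where they overlap. They
form a single function of the kind considered in Theorem~2.

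\medskip
{\it Proof of Theorem 1.}
Let $\lambda:[0,1]\to\R^2$ be a regular $C^1$ parametrization of an
arc of $\L$ that is not a segment. The directions of its tangent lines
fill an interval. By Theorem~2(a), it is enough to show that the
tangent lines in a polar set, or in a single pencil, have directions
in a set of Lebesgue measure zero.

For a polar set this is clear, since its Hausdorff dimension is zero.
If a pencil contains two real lines, then its real lines are all
parallel or all pass through a real point $p$. Only the second case
needs attention. The equation $\lambda(u)=p$ has finitely many
solutions. If $\lambda(u)\ne p$ and the tangent line at $\lambda(u)$
passes through $p$, then $u$ is a critical point of the locally
defined $C^1$ function $\arg(\lambda(u)-p)$. The direction of the line
is the corresponding critical value. The critical values of a $C^1$
function of one variable have measure zero, and Theorem~1 follows.
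\medskip

We close with two consequences for convex curves and hypersurfaces.
The first says exactly how many tangent lines are needed.

\state{Corollary 8.}
{\sl Let $\L\subset\R^2$ be a closed convex $C^1$ curve, and let
$l_\theta$ be its tangent line with outer unit normal $\theta$. For an
infinite subset $\Theta$ of the unit circle, the following are
equivalent.

\item{\rm(i)} Every function on $\bigcup_{\theta\in\Theta}l_\theta$
that is entire on each of these lines is the restriction of an entire
function on $\C^2$.

\item{\rm(ii)} The set $\Theta$ is not polar.

}

\proof
No three of the lines are concurrent or parallel. They all meet $\L$,
so the family is not locally finite. The support function of $\L$ is
Lipschitz, so $\theta\mapsto l_\theta$ is a locally bi-Lipschitz
embedding. Hence the family is polar exactly when $\Theta$ is.
Finally, a holomorphic function on a complexified line is determined
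by its values on the real line. The equivalence is now Theorem~2(c).

\state{Corollary 9.}
{\sl Let $\L\subset\R^n$, $n\ge2$, be the $C^1$ boundary of a bounded
convex domain, and let $f$ be a complex function on its exterior.
Suppose that for every line $l$ tangent to $\L$, the restriction of
$f$ to the exterior part of $l$ extends to a function entire on $l$.
Then $f$ is the restriction of an entire function on $\C^n$.}

\proof
For $n=2$ this is Theorem~1. Let $n\ge3$, and consider the real
hyperplanes that meet the interior of $\L$. Each of them cuts $\L$
transversally in a closed convex $C^1$ hypersurface, whose tangent
lines are tangent to $\L$. By induction, $f$ extends from the exterior
part of each such hyperplane to a holomorphic function on its
complexification. Two of these extensions agree on their common
domain, because a nonempty intersection of two real hyperplanes is
unbounded and so has an open part in the exterior.

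Our hyperplanes form a family of real dimension $n$, while the real
members of a pencil form a set of dimension at most one. Hence
Theorem~2(a) applies. Every exterior point lies on one of the
hyperplanes, so the resulting entire function extends $f$.

\beginsection References

\frenchspacing
\parindent=36pt

\item{[AEK]}
V. Aguilar, L. Ehrenpreis, P. Kuchment,
Range condition for the exponential Radon transform,
{\sl J. d'Analyse Math.} {\bf 68} (1996), 1--13.

\item{[AH]}
D. R. Adams, L. I. Hedberg,
{\sl Function Spaces and Potential Theory},
Grundlehren Math. Wiss. {\bf 314}, Springer, 1996.

\item{[BS]}
J. Bergh, R. Sigurdsson,
Siciak's homogeneous extremal functions, holomorphic extension and a
generalization of Helgason's support theorem,
arXiv:1902.01134.

\item{[C]}
E. M. Chirka,
Variations of Hartogs' theorem,
{\sl Proc. Steklov Inst. Math.} {\bf 253} (2006), 212--220.

\item{[CY]}
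K. C. Chung, T. H. Yao,
On lattices admitting unique Lagrange interpolations,
{\sl SIAM J. Numer. Anal.} {\bf 14} (1977), 735--743.

\item{[I]}
A. Irigoyen,
Geometric conditions for the reconstruction of a holomorphic function
by an interpolation formula,
arXiv:1108.0008.

\item{[JP]}
M. Jarnicki, P. Pflug,
An extension theorem for separately holomorphic functions with
analytic singularities,
{\sl Ann. Polon. Math.} {\bf 80} (2003), 143--161.

\item{[K]}
A. S. Kechris,
{\sl Classical Descriptive Set Theory},
Graduate Texts in Math. {\bf 156}, Springer, 1995.

\item{[\"O]}
O. \"Oktem,
Extension of separately analytic functions and applications to range
characterization of the exponential Radon transform,
{\sl Ann. Polon. Math.} {\bf 70} (1998), 195--213.

\item{[S]}
J. Siciak,
Separately analytic functions and envelopes of holomorphy of some
lower dimensional subsets of $\C^n$,
{\sl Ann. Polon. Math.} {\bf 22} (1969/1970), 145--171.

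\item{[Te]}
T. Terada,
Sur une certaine condition sous laquelle une fonction de plusieurs
variables complexes est holomorphe,
{\sl Publ. Res. Inst. Math. Sci.} {\bf 2} (1966/1967), 383--396.

\item{[Tu]}
A. Tumanov,
Analytic continuation from a family of lines,
arXiv:0801.0462.

\bye
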